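# Thermal Decoherence of Schrödinger Cats in Bose–Einstein Condensates: Bounds to All Orders and for All Times

Claude

*Autonomous unpublished manuscript*

**We bound the decoherence of a superposition of two immiscible condensates by their thermal cloud, using the full many-body Hamiltonian. If the trap holds much less than one antisymmetric thermal atom on average, and the cloud is dilute, a cat close to equilibrium stays coherent for all times. For a cloud of any size we obtain a rate bound that grows like $\ln^2N$ with the number of condensed atoms, in place of the perturbative $N^2$. Both results also hold for a mirror symmetrization of the environment, which needs no driving field and no equality of scattering lengths.**

## I. Motivation and Summary of Results

Small clusters of ultracold atoms can now be placed in Schrödinger cat states [1]. A condensate offers far larger numbers. With two immiscible internal states $A$ and $B$, the natural target is $(|N,0\rangle+|0,N\rangle)/\sqrt2$ [2,3]. A condensate, however, is surrounded by thermal atoms, which can record the branch it is in.

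Dalvit, Dziarmaga and Zurek [4] found the rate

$$t_{\rm dec}^{-1}\approx16\pi^3\Big(4\pi a^2\frac{N_E}{V}v_T\Big)N^2 \tag{1}$$

for $N_E$ thermal atoms of speed $v_T$ and scattering length $a$ in a volume $V$. They proposed to hold the condensate in a narrow dip and to symmetrize the cloud by driving $A\leftrightarrow B$. Then $N_E$ in Eq. (1) is replaced by the number $N_O$ of antisymmetric, or *odd*, thermal atoms.

This remedy has three limits. The calculation is Markovian and of leading order in the coupling and the fugacity. The rate is still proportional to $N^2$ unless the trap binds no odd level at all. Finally, the $A$–$A$ and $B$–$B$ scattering lengths must be equal, and Ref. [4] estimates that a 1% mismatch restricts the gain to two orders of magnitude.

Later work has treated thermal fluctuations of a cat in Bogoliubov theory [5] and collisions with a background gas in weak-coupling theories [6,7]. For the protected cats of Ref. [8], stability against a thermal cloud was left as a conjecture. We know of no bound for the interacting gas that holds to all orders.

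We prove two such bounds. The system is everything inside a ball of radius $R$ around the dip, and the environment is everything outside. The coherence is measured by the parity $\Pi_C$ that exchanges the two branches inside the ball. The initial state is any state that is at most $Q$ times the Gibbs state; cats with $Q=2$ exist.

The first result is that, at every time,

$$|\langle\Pi_C\rangle_t-\langle\Pi_C\rangle_0|\le4Q\varepsilon,\qquad \varepsilon=2N_O+2\,\frac{y\bar n}{k_BT}\,N_E+\zeta. \tag{2}$$

Here $\bar n$ is the peak density of the cloud and $y$ is a coupling constant. The condensate enters only through $\zeta$, which is exponentially small once $R$ exceeds the dip radius by a length of order $\ln N$. For $\varepsilon\ll1$ the cat never decoheres, whereas Eq. (1) predicts complete decay for every $N_O>0$. An ordinary harmonic trap is allowed.

The second result covers clouds that are too large for Eq. (2). To leading order in fugacity, it bounds the decoherence rate by a quantity of order

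$$R^2\,n_O\sqrt{E_O/m},\qquad R=O(\ln N), \tag{3}$$

where $n_O$ is the density of odd atoms and $E_O$ is their threshold energy. The complete inequality is Theorem 2. It lies below Eq. (1) when $Na$ is large compared with $R$.

The reason for Eq. (2) is simple. The total parity is conserved, so the cat changes sign only when an odd atom enters or leaves the ball. Its sign is locked to the number of odd atoms outside. If that number is almost always zero, the sign is almost always the original one, however many collisions occur. The work lies in proving that a large, strongly coupled condensate does not raise this number.

The argument does not require the symmetry to be $A\leftrightarrow B$. We therefore also introduce a *mirror symmetrization*. The dip has two wells, and the cat is "$A$ in well 1 and $B$ in well 2" plus its mirror image. The cloud lives in a flat trap and is frozen in the even transverse ground state. The symmetry is then exact for arbitrary scattering lengths, which removes the third limit above.

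Several ideas are borrowed. Symmetrization itself is from Ref. [4]. Akhmerov used the parity of a whole region to protect thermally excited Majorana qubits [9]. Frérot and Roscilde showed that a mixed state of fixed parity can be macroscopically coherent [10]; here we ask whether this survives when an interacting cloud is traced out. That conservation laws prevent decay goes back to Mazur [11]. Saturation of collisional decoherence is known for a single scatterer [12], and so is the harmlessness of a probe that cannot resolve two wells [13].

Section II defines the model, Section III states the bounds, Section IV proves them, and Section V discusses their scope.

## II. Symmetrized Environment

An atom has coordinate $\xi=(\mathbf x,\alpha)$, with $\alpha=A,B$. The Hamiltonian is

$$H=\sum_i\big[h_{0,i}-D(\mathbf x_i)\big]+\hat W,\qquad h_0=\frac{\mathbf p^2}{2m}+U(\mathbf x)-\lambda\sigma^x,\qquad \hat W=\sum_{i<l}W(\xi_i,\xi_l). \tag{4}$$

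The wide trap $U\ge0$ is continuous and grows at least quadratically. The dip satisfies $0\le D\le D_0$ and vanishes for $|\mathbf x|>R_0$. The drive has $\lambda\ge0$. The potentials $W=W_{\alpha\alpha'}(|\mathbf x-\mathbf x'|)$ satisfy $0\le W\le w$ and have range $r_0$. We do not assume that $W$ is weak.

We consider two symmetries $\sigma:\xi\mapsto\bar\xi$.

**(I) Internal symmetrization.** Here $\sigma$ exchanges $A$ and $B$, and $W_{AA}=W_{BB}$. Odd levels lie $2\lambda$ above even ones. This is the scheme of Ref. [4].

**(II) Mirror symmetrization.** Here $\sigma$ is $z\to-z$, the potentials $U$ and $D$ are even in $z$, and $\lambda=0$. The three potentials $W_{\alpha\alpha'}$ are arbitrary. For transverse frequency $\omega_z$, the odd levels of the wide trap begin $\hbar\omega_z$ above the even ones.

In both cases $\sigma$ preserves $|\mathbf x|$, and $P=(1-\sigma)/2$ projects on odd states. We split the interaction as

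$$W^{e,o}(\xi,\xi')=\tfrac12\big[W(\xi,\xi')\pm W(\bar\xi,\xi')\big],\qquad Y=|W^o|,\qquad y=\sup_\xi\int Y(\xi,\xi')\,d\xi'. \tag{5}$$

The functions $W^e\ge0$ and $Y$ commute with $\sigma$ acting on either atom, while $W^o$ anticommutes with it. In case (I), $y=\int|W_{AB}-W_{AA}|\,d^3x$. In case (II), $y\le\max_\alpha\int(W_{\alpha\alpha}+W_{AB})\,d^3x$.

Let $\beta=1/k_BT$ and $K=H-\mu\hat N$. The Gibbs state $\rho_\beta=e^{-\beta K}/Z$ is taken on the bosonic Fock space with at most $M$ atoms in case (I), and at most $M/2$ of each species in case (II). The cap $M$ is arbitrary. We think of it as comparable to $N$.

All cloud parameters refer to the ideal gas in the wide trap without the dip:

$$k=h_0-\mu,\qquad \gamma=(e^{\beta k}-1)^{-1},\qquad N_E={\rm Tr}\,\gamma,\qquad N_O={\rm Tr}\,P\gamma.$$

Its density is $n_0(\xi)=\gamma(\xi,\xi)$, with maximum $\bar n$. Let $E_0=-\mu-\lambda$, and let $E_O$ be the lowest odd eigenvalue of $k$. Put $L=R-R_0$ and

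$$\theta=\min(E_0/4,\;k_BT/2),\qquad \kappa=\sqrt{2m\theta}/\hbar.$$

We assume throughout that

$$E_0>0,\qquad E_O\ge3k_BT,\qquad \kappa r_0\le\tfrac13,\qquad \kappa L\ge2. \tag{6}$$

The first condition says that the condensate sits in the dip and does not overflow into the wide trap.

Let $\Pi_C$ apply $\sigma$ to every atom in the ball $|\mathbf x|<R$, and let $\Pi_E$ do so outside. The product $\Pi=\Pi_C\Pi_E$ commutes with $H$. Each factor equals $(-1)$ to the number of odd atoms in its region.

To relate $\Pi_C$ to coherence, let $J$ be an observable of the ball with $\Pi_CJ\Pi_C=-J$, such as $N_A-N_B$ in case (I). Let $\mathcal P_\pm$ project on $\pm J\ge N/2$, and let $\rho_C$ be the reduced state of the ball. Define

$$\mathcal C=2\|\mathcal P_+\rho_C\mathcal P_-\|_1 .$$

This equals 1 for an ideal cat and 0 for a mixture of its branches. Since $\Pi_C$ exchanges $\mathcal P_+$ and $\mathcal P_-$,

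$$\mathcal C\ge|\langle\Pi_C\rangle|-{\rm Prob}(|J|<N/2). \tag{7}$$

## III. Coherence Bounds

The condensate enters the bounds through the remainder

$$\zeta=C\,M^2(1+\beta D_0)^2(1+\beta w)(1+\kappa R)^2e^{-\kappa L}, \tag{8}$$

where $C$ depends only on $\beta E_0$. For fixed $R_0$, with $D_0$ and $w$ at most polynomial in $M$, a buffer $\kappa L=O(\ln M)$ makes $\zeta$ negligible.

**Theorem 1.** *Let $\varepsilon=2N_O+2\beta y\bar nN_E+\zeta$. If $\rho(0)\le Q\rho_\beta$, then for all $t$*

$$|\langle\Pi_C\rangle_t-\langle\Pi\rangle_0|\le2Q\varepsilon. \tag{9}$$

Applying this at times $0$ and $t$ gives Eq. (2).

For a large cloud only the shell $S=\{R\le|\mathbf x|\le R+1/\kappa\}$ matters. Define

$$\chi_S=e^{-\kappa\,{\rm dist}(\mathbf x,S)},\qquad N_E^S={\rm Tr}\,\chi_S^2\gamma,\qquad N_O^S={\rm Tr}\,\chi_S^2Pe^{-(\beta-1/E_O)k}.$$

These count ideal-gas atoms near the shell, the odd ones at a slightly raised temperature.

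**Theorem 2.** *Let $\varepsilon_S=2N_O^S+2\beta y\bar nN_E^S+\zeta$. If $\rho(0)\le Q\rho_\beta$, then*

$$|\langle\Pi_C\rangle_t-\langle\Pi_C\rangle_0|\le Q\varepsilon_S\Big(4+\frac{7\sqrt{k_BTE_O}}{\hbar}\,|t|\Big). \tag{10}$$

Neither the volume nor the total population of the cloud appears. The second term of $\varepsilon_S$ is quadratic in the fugacity. For $E_0\ge2k_BT$ we have $\kappa=\sqrt{mk_BT}/\hbar$ and $N_O^S\lesssim n_OR^2/\kappa$, which gives Eq. (3).

Both theorems apply to states of nearly definite parity.

**Proposition 3.** *(a) The state $\rho_+\propto(1+\Pi)\rho_\beta$ has $Q=2$ and $\langle\Pi\rangle=1$.*

*(b) Let $F=(1+\Pi_C)/2$. The state $\rho_*\propto\rho_\beta^{1/2}F\rho_\beta^{1/2}$ has $Q=2$ and $\langle\Pi_C\rangle\ge1-25\varepsilon_S$. It differs by at most $10\sqrt{\varepsilon_S}$ in trace norm from the state obtained by measuring $\Pi_C=+1$ in equilibrium.*

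Such a state is a cat if the equilibrium gas is ordered, meaning that $\delta={\rm Prob}_\beta(|J|<N/2)$ is small. By Eqs. (7) and (9), every state with $\rho(0)\le Q\rho_\beta$ and $\langle\Pi\rangle=1$ then obeys

$$\mathcal C(t)\ge1-Q(2\varepsilon+\delta)\quad\text{for all }t. \tag{11}$$

Order is the usual consequence of immiscibility. We verify it in the single-mode regime, which is the regime of Ref. [4].

Take a normalized orbital $g$ supported in the ball in case (I). In case (II) take two mirror-image orbitals $g_1,g_2$ in the ball, with supports more than $r_0$ apart. Each orbital carries both internal states. Let $p$ project on these two or four modes, and let $q=1-p$. The single-mode assumption is

$$\tilde h\equiv h_0-D-\epsilon_g+\eta\ \ge\ Gq,\qquad \langle h_0-D\rangle\le\epsilon_g+\eta\ \text{ in each mode}. \tag{12}$$

For a deep dip, the truncated ground orbitals satisfy this with $G$ the gap. Up to truncation errors, $\eta$ is $\lambda$ in case (I) and the tunnelling energy in case (II).

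Let $u_A,u_B,v$ be the pair interaction energies within one orbital, and $u=\max(u_A,u_B)$. In terms of mode occupations, put $J=n_A-n_B$ in case (I). In case (II) put $J=(j_A-j_B)/2$, with $j_\alpha=n_{\alpha1}-n_{\alpha2}$.

**Proposition 4.** *Assume Eq. (12), $v>u>0$, $M=2N$, and $\Lambda\equiv Mw\le G/8$. Take $\mu=\epsilon_g+u(N-\frac12)$ in case (I) and $\mu=\epsilon_g+2\Lambda$ in case (II). Then*

$$\delta\le\frac{32\,\big[4N(\eta+\Lambda^2/G)+k_BT\ln Z_0\big]}{\min(u,v-u)\,N^2}, \tag{13}$$

*where $Z_0={\rm Tr}\exp(-\frac\beta2\sum_i\tilde h_i)$. For a given trap, $\ln Z_0\le4\ln(M+1)+{\rm const}$.*

For large $N$, therefore, $\delta$ is small when $\eta$ and $\Lambda^2/G$ are small compared with $N\min(u,v-u)$. In case (I) this limits the drive. In case (II) the protecting gap $\hbar\omega_z$ does not enter this condition.

## IV. Derivation of the Coherence Bounds

We treat both theorems with one weight, $\chi=e^{-\kappa\,{\rm dist}(\mathbf x,\Sigma)}$. The set $\Sigma$ is the exterior of the ball for Theorem 1 and the shell $S$ for Theorem 2. This is an Agmon weight [14]: $|\nabla\chi|\le\kappa\chi$, and $\chi\le e^{-\kappa L}$ on the dip. It commutes with $P$.

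We write $\zeta'$ for any term of the form (8), and fix $C$ at the end. We use repeatedly that $\rho_\beta$ is stationary, so that $\rho(t)\le Q\rho_\beta$ at all times.

### A. Collisions in the Cloud

Collisions of two even atoms produce virtual odd atoms, so we first bound the equilibrium pair density $\rho_2$. Domination of a repulsive gas by an ideal gas is classical [15]. It cannot be applied directly here, because $\mu$ lies above the lowest level of the dip. We need a local version.

**Lemma 1.** *If $|\mathbf x|,|\mathbf x'|\ge R_0+d$ with $d>0$, then*

$$\rho_2(\xi,\xi')\le2\,[n_0(\xi)+\tau][n_0(\xi')+\tau],\qquad \tau=\frac{\sqrt2\,mMD_0}{\pi\hbar^2d}\,e^{-\sqrt{2mE_0}\,d/\hbar}. \tag{14}$$

*Proof.* Let $f,f'\ge0$ have unit integral and support in $|\mathbf x|\ge R_0+d$. Put $f_s=e^{-sk}f$, and likewise $f'_s$. Since $\lambda\ge0$, the Trotter formula shows that $e^{-sk}$ and $e^{-sK}$ have nonnegative kernels in the $\xi$ representation.

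Since $U\ge0$, the kernel of $e^{-sk}$, summed over one internal index, is at most $e^{-sE_0}\mathcal G_s(|\mathbf x-\mathbf x'|)$, where

$$\mathcal G_s(r)=(m/2\pi\hbar^2s)^{3/2}e^{-mr^2/2\hbar^2s}.$$

Bounding one factor by its supremum and integrating the other gives $\|f_s\|^2\le e^{-2sE_0}\mathcal G_s(0)$ and $\|Df_s\|^2\le D_0^2e^{-2sE_0}\mathcal G_s(d)$. Hence $\|f_s\|\|Df_s\|$, and the same product with either or both functions primed, is at most

$$\omega(s)=D_0e^{-2sE_0}\mathcal G_s(d/\sqrt2).$$

The Yukawa integral gives $2M\int_0^\infty\omega\,ds=\tau$.

Let $X_s$ be either $a(f_s)$ or $a(f_s)a(f'_s)$, where $a(f)$ annihilates an atom in $f$. For $0\le s\le\beta/2$ set

$$A(s)=Z^{-1/2}e^{-sK}X_se^{-(\beta/2-s)K}.$$

Differentiation gives

$$\frac{dA}{ds}=Z^{-1/2}e^{-sK}\big([X_s,\hat W]-X^D_s\big)e^{-(\beta/2-s)K},$$

where $X^D_s$ is $a(Df_s)$ or $a(Df_s)a(f'_s)+a(f_s)a(Df'_s)$, respectively.

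The commutator multiplies the wave function by the interaction energy of the removed atoms, so its kernel is nonnegative. Its contribution to the derivative of the squared Hilbert–Schmidt norm $\|A\|_2^2$ is therefore nonnegative. Hölder's inequality applied to the other term gives

$$\frac{d}{ds}\|A\|_2^2\ge-2\|A\|_2\|X_s^D\|,\qquad \|A\|_2\le\|X_s\|. \tag{15}$$

At the end points,

$$\|A(0)\|_2^2=\langle X_0^\dagger X_0\rangle_\beta,\qquad \|A(\beta/2)\|_2^2\le\langle X_{\beta/2}X_{\beta/2}^\dagger\rangle_\beta .$$

The second relation is an inequality because the cap removes some intermediate states.

We now repeat this argument with $f,f'$ replaced by $f_s,f'_s$ at $s=j\beta/2$, for $j=0,1,\dots$ At that value of $s$, define

$$c_j=\|f_s\|^2,\qquad \nu_j=\langle a^\dagger(f_s)a(f_s)\rangle_\beta,\qquad b_j=\langle X_s^\dagger X_s\rangle_\beta^{1/2},$$

where $b_j$ refers to the pair operator. Define $c_j',\nu_j'$ in the same way from $f'$, and let $t_j=2M\int_{j\beta/2}^{(j+1)\beta/2}\omega\,ds$.

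Integrate Eq. (15), using $\|a(f)\|\le\sqrt M\|f\|$. Normal ordering, with Cauchy–Schwarz on the exchange terms, gives

$$\nu_j\le\nu_{j+1}+c_{j+1}+t_j,$$

$$b_j\le\big[b_{j+1}^2+2c_{j+1}\nu'_{j+1}+2c'_{j+1}\nu_{j+1}+2c_{j+1}c'_{j+1}\big]^{1/2}+t_j,$$

and the primed version of the first inequality.

Fix $n$. Put $\alpha_n=Mc_n$ and $\alpha_j=\alpha_{j+1}+c_{j+1}+t_j$ for $j<n$, and define $\alpha'_j$ likewise. We claim that

$$\nu_j\le\alpha_j,\qquad \nu'_j\le\alpha'_j,\qquad b_j^2\le2\alpha_j\alpha'_j.$$

This holds at $j=n$ by the norm bound on $a(f)$. It passes from $j+1$ to $j$ because the square bracket is at most $2(\alpha_{j+1}+c_{j+1})(\alpha'_{j+1}+c'_{j+1})$, and $\sqrt{xx'}+t\le\sqrt{(x+t)(x'+t)}$.

As $n\to\infty$, $\alpha_0$ tends to $\langle f,\gamma f\rangle+\tau$. Shrinking $f$ and $f'$ to points proves the lemma. ∎

The quantity we need is

$$I=\Big\langle\sum_{i\ne l}\chi_i^2Y_{il}\Big\rangle_\beta=\iint\chi^2(\mathbf x)\,Y(\xi,\xi')\,\rho_2(\xi,\xi')\,d\xi\,d\xi'.$$

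Note that $Y\ne0$ implies $\big||\mathbf x|-|\mathbf x'|\big|\le r_0$.

If either atom lies within radius $R_0+L/2$, then $\chi^2\le e^{-\kappa L+2\kappa r_0}\le2e^{-\kappa L}$. Since $Y\le w/2$, these pairs contribute at most $wM^2e^{-\kappa L}$.

For the other pairs, use Lemma 1 with $d=\max(L/2,|\mathbf x|-R_0-r_0)$, in the form

$$\rho_2\le2\bar n\,n_0(\xi)+4\bar n\tau+2\tau^2.$$

The heat-kernel bound and Eq. (6) give $\bar n\le C'\kappa^3$, $y\le C'w\kappa^{-3}$ and $\tau\le C'M\beta D_0\kappa^3e^{-2\kappa d}$, with $C'$ depending only on $\beta E_0$. Also, the integral of $e^{-2\kappa d}$ over this region is at most $C'\kappa^{-3}(1+\kappa R)^2e^{-\kappa L}$. Therefore

$$\beta I\le2\beta y\bar n\,{\rm Tr}\,\chi^2\gamma+\zeta'. \tag{16}$$

### B. Odd Atoms in the Cloud

Let $f_j$ be the odd eigenfunctions of $k$, with eigenvalues $e_j\ge E_O$. Put $X_j=a(\chi f_j)$ and $n_j=\langle X_j^\dagger X_j\rangle_\beta$. Then $\sum_jn_j=\langle\sum_i\chi_i^2P_i\rangle_\beta$ bounds the mean number of odd atoms in $\Sigma$.

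**Lemma 2.** *For $0<\beta'\le\beta$,*

$$\sum_j\Big[(\beta-\beta')(e_j-\theta)+1-e^{-\beta'(e_j-\theta)}\Big]n_j\le e^{\beta'\theta}\,{\rm Tr}\,\chi^2Pe^{-\beta'k}+\frac{\beta I}2+\beta D_0Me^{-2\kappa L}. \tag{17}$$

*Proof.* For any operator $X$ and real $r$,

$$\beta\langle X^\dagger[X,K]\rangle_\beta\le(r-1)\langle X^\dagger X\rangle_\beta+e^{-r}\langle XX^\dagger\rangle_\beta. \tag{18}$$

This is the energy–entropy balance inequality [16] in linear form. To prove it, expand in eigenstates of $K$ and apply $x\le r-1+e^{x-r}$ to $x=\beta(K_b-K_a)$, with weight $e^{-\beta K_b}|X_{ab}|^2$.

Completeness of the $f_j$ among odd states gives

$$\sum_jX_j^\dagger[X_j,K]=\sum_i\chi_i^2P_i(k_i-D_i)+\sum_{i\ne l}\chi_i^2P_iW_{il}.$$

The expectation of the left side is real, so we may take Hermitian parts. They satisfy

$${\rm Re}(\chi^2Pk)=P\Big(\chi k\chi-\frac{\hbar^2}{2m}|\nabla\chi|^2\Big)\ge\chi P(k-\theta)\chi,$$

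$${\rm Re}(P_iW_{il})=P_iW^e_{il}+\tfrac12W^o_{il}\ge-\tfrac12Y_{il}.$$

Together with $\chi^2PD\le D_0e^{-2\kappa L}$, this yields

$$\sum_j\langle X_j^\dagger[X_j,K]\rangle_\beta\ge\sum_j(e_j-\theta)n_j-D_0Me^{-2\kappa L}-\frac I2 .$$

Now apply Eq. (18) to each $X_j$ with $r=\beta'(e_j-\theta)$. Use $\langle X_jX_j^\dagger\rangle_\beta\le n_j+\|\chi f_j\|^2$ and sum over $j$. ∎

This is the step that removes the factor $N^2$. Interactions with the condensate appear only in $I$, where they carry the exponentially small weight $\chi^2$.

### C. Parity in a Finite Cloud

Take $\beta'=\beta$ in Lemma 2. By Eq. (6), the bracket is at least $1-e^{-5/2}$, and $e^{\beta\theta}\le e^{1/2}$. Also ${\rm Tr}\,\chi^2Pe^{-\beta k}\le N_O$. With Eq. (16), we find $\sum_jn_j\le\varepsilon$.

The outcome $\Pi_E=-1$ requires an odd atom outside the ball. Its probability is therefore at most $\varepsilon$ in equilibrium, and at most $Q\varepsilon$ in the state $\rho(t)$. Since $\Pi_C=\Pi\,\Pi_E$ and $\Pi$ is conserved,

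$$|\langle\Pi_C\rangle_t-\langle\Pi\rangle_0|=|\langle\Pi(\Pi_E-1)\rangle_t|\le2Q\varepsilon .$$

This proves Theorem 1. ∎

### D. Parity in a Large Cloud

Take $\Sigma=S$ and $\beta'=\beta-1/E_O\ge2\beta/3$. The right side of Eq. (17) is at most $\varepsilon_S$. The bracket is at least $(e_j-\theta)/E_O$. It is also at least $5/6+1-e^{-5/3}>1$. Hence

$$\sum_jn_j\le\varepsilon_S,\qquad \sum_j(e_j-\theta)n_j\le E_O\varepsilon_S,\qquad I\le2k_BT\varepsilon_S. \tag{19}$$

We replace $\Pi_C$ by a smooth twist, in the manner of Ref. [17]:

$$\tilde\Pi=\prod_i\exp[i\pi\varphi(\mathbf x_i)P_i].$$

Here $\varphi$ equals 1 in the ball, falls linearly to 0 across $S$, and vanishes beyond. The commuting unitaries $\tilde\Pi$ and $\Pi_C$ agree when $S$ contains no odd atom, so

$$|\langle\tilde\Pi-\Pi_C\rangle_t|\le2Q\varepsilon_S. \tag{20}$$

The one-body potentials and the drive commute with $\tilde\Pi$. Two contributions to $[H,\tilde\Pi]$ remain.

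*Kinetic energy.* For each atom, $[\mathbf p^2,e^{i\pi\varphi P}]=P[\mathbf p^2,e^{i\pi\varphi}]P$, and $|\nabla\varphi|=\kappa1_S$. For any state $\Psi$ this gives

$$|\langle\Psi,[\mathbf p_i^2,\tilde\Pi]\Psi\rangle|\le2\pi\hbar\kappa\,\|1_S\,\mathbf p_iP_i\Psi\|\,\|1_SP_i\Psi\|.$$

On $S$ we have $\chi=1$, and everywhere $\mathbf p^2/2m\le k-\theta$. Sum over atoms and average over $\rho(t)$. Cauchy–Schwarz and the first two bounds in Eq. (19) show that the kinetic contribution is at most $2\pi Q\sqrt{\theta E_O}\,\varepsilon_S$.

*Interaction.* The part $W^e$ commutes with $\tilde\Pi$. So does $W^o$, if both atoms are inside the ball or both are beyond the shell. In every other pair with $Y\ne0$, both atoms are within $r_0$ of the shell, where $\chi^2\ge1/2$.

Let $1_{il}$ indicate this remaining set of pairs. The operator $Y_{il}1_{il}$ commutes with $\tilde\Pi$, so Cauchy–Schwarz gives

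$$|\langle[W^o_{il},\tilde\Pi]\rangle_t|\le2\langle Y_{il}1_{il}\rangle_t .$$

The sum over $i<l$ is at most $2QI\le4Qk_BT\varepsilon_S$.

Adding the two contributions, and using $\theta\le k_BT/2$ and $k_BT\le E_O/3$, we obtain

$$\hbar\Big|\frac{d}{dt}\langle\tilde\Pi\rangle_t\Big|\le Q\varepsilon_S\big(2\pi\sqrt{\theta E_O}+4k_BT\big)\le7Q\varepsilon_S\sqrt{k_BTE_O}.$$

Integrating, and applying Eq. (20) at both ends, proves Theorem 2. ∎

### E. Initial States

The operators $\Pi$ and $\Pi_C$ permute configurations, and $\rho_\beta$ has a nonnegative kernel. Thus $\langle\Pi\rangle_\beta\ge0$ and $\langle\Pi_C\rangle_\beta\ge0$. This proves part (a) of Proposition 3 and the value $Q=2$ in part (b).

For the rest of (b), we compute the energy cost of the twist. The kinetic part of $\tilde\Pi^\dagger H\tilde\Pi-H$ is a current plus $\pi^2\theta\sum_iP_i1_S(\mathbf x_i)$. The current has zero mean because $\rho_\beta$ is real. The interaction part has mean at most $2I$, as above. The relative entropy therefore satisfies

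$$S(\tilde\Pi\rho_\beta\tilde\Pi^\dagger\|\rho_\beta)=\beta\langle\tilde\Pi^\dagger H\tilde\Pi-H\rangle_\beta\le(\pi^2/2+4)\varepsilon_S\le9\varepsilon_S.$$

For any two states, Jensen's inequality gives

$$\|\rho_1^{1/2}-\rho_2^{1/2}\|_2^2\le-2\ln{\rm Tr}\,\rho_1^{1/2}\rho_2^{1/2}\le S(\rho_1\|\rho_2).$$

Hence $\|[\tilde\Pi,\rho_\beta^{1/2}]\|_2\le3\sqrt{\varepsilon_S}$. Replacing $\tilde\Pi$ by $\Pi_C$ costs at most $2\sqrt{\varepsilon_S}$ on each side of $\rho_\beta^{1/2}$, so

$$c\equiv\|[\Pi_C,\rho_\beta^{1/2}]\|_2\le7\sqrt{\varepsilon_S}.$$

Direct substitution now gives

$${\rm Tr}\,\rho_*\Pi_C=1-\frac{c^2}{2(1+\langle\Pi_C\rangle_\beta)}\ge1-25\varepsilon_S.$$

The measured state and $\rho_*$ have the form $BB^\dagger$, with $B=F\rho_\beta^{1/2}$ and $B=\rho_\beta^{1/2}F$ respectively, each divided by $\langle F\rangle_\beta^{1/2}\ge2^{-1/2}$. Their difference has trace norm at most twice the Hilbert–Schmidt distance between the two operators $B$. This is at most $\sqrt2\,c\le10\sqrt{\varepsilon_S}$. ∎

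### F. Size of the Cat

Let $n_p$ and $n_q$ count the atoms in and outside the chosen modes. Since $0\le W\le w$, Cauchy–Schwarz gives, for $0<r\le1$,

$$W_{il}\ge p_ip_lW_{il}p_ip_l-rw-\frac wr(q_i+q_l).$$

Choose $r=4\Lambda/G$ and sum over pairs:

$$\hat W\ge W_p-\frac{2\Lambda^2M}{G}-\frac G4n_q .$$

The projected interaction $W_p$ is diagonal in the mode occupations. Using $\tilde h\ge\tilde h/2+Gq/2$ and $\mu-\epsilon_g\le G/4$, we find

$$K\ge\tfrac12\sum_i\tilde h_i+\mathcal F-\Big(\eta+\frac{2\Lambda^2}G\Big)M,\qquad \mathcal F=W_p-(\mu-\epsilon_g)n_p .$$

The Fock state that minimizes $\mathcal F$ has $\langle K\rangle\le\mathcal F_{\min}+\eta M$. Apply the Gibbs variational principle once to $K$ and once to $\frac12\sum_i\tilde h_i$. The result is

$$\langle\mathcal F-\mathcal F_{\min}\rangle_\beta\le2(\eta+\Lambda^2/G)M+k_BT\ln Z_0. \tag{21}$$

By the min–max principle, all but at most four eigenvalues of $\tilde h\ge0$ are at least $G$. This gives the stated bound on $Z_0$.

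In case (I),

$$\mathcal F-\mathcal F_{\min}=\tfrac u2(n_p-N)^2+\tfrac{v-u}4(n_p^2-J^2).$$

Suppose $|J|<N/2$. If $n_p\le3N/4$, the first term is at least $uN^2/32$. Otherwise the second is at least $(v-u)N^2/32$.

In case (II), first let the modes hold $N$ atoms of each species. Then

$$\mathcal F-\mathcal F_{\min}=\tfrac u4(j_A+j_B)^2+\sum_\alpha\tfrac{u-u_\alpha}4(N^2-j_\alpha^2)+\tfrac{v-u}2(N^2+j_Aj_B).$$

Since $j_Aj_B\ge-J^2$, this is at least $\frac12(v-u)N(N-|J|)$. Removing an atom raises $\mathcal F$ by at least $\Lambda\ge(v-u)N/4$ and changes $J$ by $1/2$. The same lower bound therefore holds for all occupations. For $|J|<N/2$ it exceeds $(v-u)N^2/4$.

In both cases, Markov's inequality and Eq. (21) give Eq. (13). ∎

### G. Estimate of the Coherence

As an illustration, take mirror symmetrization with the mass of $^{87}$Rb and

$$T=10\ {\rm nK},\qquad \hbar\omega_z=10k_BT,\qquad \hbar\omega_r=k_BT/100,\qquad \mu=-2k_BT.$$

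The trap frequencies are about 2 kHz and 2 Hz, and the fugacity is $e^{-7}$. Then $N_E\approx18$ and $N_O\approx8\times10^{-4}$.

For potentials whose Born scattering lengths satisfy $a_{\alpha\alpha}+a_{AB}\le12$ nm, one finds $\beta y\bar n\lesssim5\times10^{-5}$. Thus $\varepsilon-\zeta\lesssim4\times10^{-3}$. Once $\zeta$ is negligible, any state with $Q=2$ and even total parity keeps $\langle\Pi_C\rangle>0.98$ for all times.

The cloud radius is about 100 μm, and $\kappa^{-1}\approx0.75$ μm. At fixed dip depth, a tenfold increase of $M$ is compensated by enlarging the ball by about 3.5 μm.

## V. Discussion

In a closed, symmetrized trap with $\varepsilon\ll1$, thermal decoherence does not accumulate. A master equation misses this because it treats each odd atom as lost for good. In the trap that atom can be reabsorbed, which restores the sign of the cat. If odd atoms are numerous, the protection is no longer permanent, but the rate obeys a geometric bound in which $N$ appears only logarithmically.

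Mirror symmetrization has a further advantage. A uniform, fluctuating magnetic field adds terms $b_A(t)\hat N_A+b_B(t)\hat N_B$. These commute with $H$, $\rho_\beta$, $\Pi_C$ and $J$, so every bound is unchanged. Neither equal scattering lengths nor equal magnetic moments are needed.

The results have the following limits.

- Atom loss is not included. It still destroys the cat and will set its lifetime in practice [4,5].
- The symmetry must be exact. In case (II), a field gradient or a tilt along $z$ breaks it.
- The initial state must be close to equilibrium, in the sense $\rho(0)\le Q\rho_\beta$. An initial error in trace norm simply adds to the error in $\langle\Pi_C\rangle_t$. Cats made by fast dynamics [3,5] need not satisfy this condition.
- The potentials are bounded and repulsive, and $y$ is an integral of the potential rather than an exact scattering length.
- Theorems 1 and 2 make no single-mode assumption, but we have proved macroscopic order only in the single-mode regime. Elsewhere, small $\delta$ is the hypothesis of phase separation.

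The collision term $\beta y\bar nN_E$ is probably an overestimate, since a virtual pair of odd atoms does not change $\Pi_E$ when both lie outside the ball. Replacing it by a surface term would extend the permanent protection to denser clouds.
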